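\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\begin{center}
{\Large\textbf{The Six Cylinders Problem: a Half-turn Approach}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ogievetsky and Shlosman unlocked six parallel unit cylinders touching the unit ball. Along their explicit curve of configurations the admissible radius rises to
\[
r_{\mathfrak m}=\frac18\left(3+\sqrt{33}\right)
\]
and then falls. We give a short proof of this theorem. All fifteen distances come from the distance between a point and a line in the plane, and one sinusoid compares them. The same computation shows that $r_{\mathfrak m}$ is the largest radius in their three-parameter symmetric family.
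\end{abstract}

\section{Introduction}

W.~Kuperberg \cite{K} asked for the largest number of disjoint open infinite cylinders of radius $1$ which can touch a unit ball. Six parallel cylinders fit around the ball; call this configuration $C_6$. The upper bounds eight and seven were obtained in \cite{HS} and \cite{BW}. Mati\'c and Radoi\v{c}i\'c \cite{MR} recently proved that the answer is six, and Glazyrin \cite{G} gave a second proof.

It is still unknown how thick six cylinders touching the unit ball can be. Firsching \cite{F} found an arrangement with radius $1.049659$. Ogievetsky and Shlosman \cite{OS} reached $r_{\mathfrak m}\approx1.09307$, and later showed that their arrangement is a local maximum \cite{OS2}. They obtained it by \textit{unlocking} $C_6$. This means moving the cylinders continuously, in contact with the ball, so that all their mutual distances are positive at all positive times.

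The proof in \cite{OS}, the only one known to us, is a long computation. The determinant formula for the distance between two lines gives four trigonometric expressions in three angles. A substitution makes three of them rational. Equating these and eliminating a variable gives a plane curve of degree eight, which a second substitution parameterizes. The fourth distance is then checked at the maximum.

Our proof avoids these steps. A line is twice as far from its image under a half-turn as from the axis of the half-turn, and this gives one formula for all the distances. We use it by fixing a line first, and choosing the symmetry axes and the size of the sphere afterwards. Whether a horizontal axis is far enough from the line depends on the sign of a sinusoid $\mu+\nu\cos2(t-\beta)$, where $t$ is the direction of the axis. Three axes at mutual angles $\pi/3$ fit as soon as $2\mu\geq\nu$. The curve of \cite{OS} is the case $2\mu=\nu$, which reduces to a linear equation.

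The symmetric family, the curve, its parameter $x$ and the function of $x$ to be maximized are all due to \cite{OS}; analogous families with more cylinders are used in \cite{MRS}. The facts about half-turns that we need are classical. What we contribute is the derivation, which uses no result of the papers above.

Section 2 fixes the notation and Section 3 states the theorem. Its proof occupies Sections 4 and 5. Section 6, which is not needed for that proof, gives the matching upper bound for the symmetric family. Section 7 concludes.

\section{The manifold of configurations}

As in \cite{OS}, we represent a cylinder touching the unit ball by its generator $u$ tangent to the unit sphere. Let $M^6$ be the manifold of 6-tuples $\mathbf m=(u_1,\dots,u_6)$ of tangent lines, and put
\[
D(\mathbf m)=\min_{i<j}d(u_i,u_j),
\]
where $d$ is the Euclidean distance. The cylinder of radius $r$ with generator $u$ has the dilated line $(1+r)u$ as its axis. So the smallest gap between the six cylinders is $(1+r)D-2r$, and for $D<2$ the largest admissible radius is
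\begin{equation}\label{radius}
r=\frac{D}{2-D}.
\end{equation}
Unit cylinders are at positive mutual distances exactly when $D>1$.

The point of the sphere with latitude $\varphi$ and longitude $\lambda$, and the unit vectors pointing north and east there, are
\[
P=(\cos\varphi\cos\lambda,\cos\varphi\sin\lambda,\sin\varphi),\quad
N=\partial P/\partial\varphi,\quad E=(-\sin\lambda,\cos\lambda,0).
\]
We write $[\varphi,\lambda,\delta]$ for the line through $P$ with direction $\tau=N\cos\delta+E\sin\delta$.\footnote{Thus $\delta$ is measured from north to east, as in \cite{MRS}. This orientation matches the signs in the formulas of \cite{OS} for the curve. With the opposite orientation, described in Section 2 of \cite{OS}, replace $\delta$ by $-\delta$.} Since $P\times E=N$ and $P\times N=-E$, the angle $\delta$ can be read from two vertical components:
\begin{equation}\label{bearing}
\tau_3=\cos\varphi\cos\delta,\qquad (P\times\tau)_3=\cos\varphi\sin\delta.
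\end{equation}

\section{A curve in $M^6$ with high values of $D$}

Let $Z$ be the rotation by $2\pi/3$ about the vertical axis. Let $H_t$ be the half-turn, that is, the rotation by $\pi$, about the horizontal axis $L_t=\mathbb R(\cos t,\sin t,0)$. The configuration $C_6(\varphi,\delta,\varkappa)$ of \cite{OS} consists of the six images of the line
\[
A=\left[\varphi,\tfrac\pi6-\varkappa,\delta\right]
\]
under the group $\mathbb D_3=\{1,Z,Z^{-1},H_0,H_{\pi/3},H_{2\pi/3}\}$. In particular $C_6(0,0,0)=C_6$, and $D(C_6)=1$. Since $d(gA,hA)=d(A,g^{-1}hA)$, we have
\begin{equation}\label{four}
D\bigl(C_6(\varphi,\delta,\varkappa)\bigr)=\min\bigl\{d(A,gA):\ g=Z,H_0,H_{\pi/3},H_{2\pi/3}\bigr\}.
\end{equation}

For $0<x\leq1$ put $Q=1+7x+4x^2$. Let $\Gamma(x)=C_6(\varphi,\delta,\varkappa)$, where the three angles lie in $(-\frac\pi2,\frac\pi2)$ and
\begin{equation}\label{curve}
\begin{gathered}
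\sin\varphi=2\sqrt{\frac{x(1-x^2)}{Q}},\qquad
\tan\delta=\sqrt{\frac{(1-x)(1+3x)}{xQ}},\\
\tan\varkappa=\frac{x-1}{\sqrt{(1+x)(1+3x)}}.
\end{gathered}
\end{equation}
This is the explicit curve of \cite{OS}. It is continuous and starts at $\Gamma(1)=C_6$.

\begin{theorem}[Ogievetsky--Shlosman]\label{main}
There is an unlocking of $C_6$. More precisely:

\smallskip
\textbf{i.} For all $x\in(0,1]$,
\begin{equation}\label{value}
D\bigl(\Gamma(x)\bigr)^2=\frac{12x}{1+7x+4x^2}.
\end{equation}
As $x$ goes from $1$ to $\frac12$, the function $D$ strictly increases, and $\varphi$ strictly increases from $0$ to $\varphi_{\mathfrak m}=\arcsin\sqrt{3/11}$. On the rest of the curve $D$ strictly decreases.

\smallskip
\textbf{ii.} The maximum is $D\bigl(\Gamma(\frac12)\bigr)=\sqrt{12/11}$. It corresponds to cylinders of radius $r_{\mathfrak m}=\frac18(3+\sqrt{33})$.

\smallskip
\textbf{iii.} The arc of $\Gamma$ from $x=1$ to $x=\frac12$ extends to a continuous curve $\gamma(\varphi)=C_6\bigl(\varphi,\delta(\varphi),\varkappa(\varphi)\bigr)$, $\varphi\in[0,\frac\pi2]$, on which $D$ strictly increases for $\varphi\leq\varphi_{\mathfrak m}$ and strictly decreases for $\varphi\geq\varphi_{\mathfrak m}$.
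\end{theorem}

In \cite{OS} the curve is described both by (\ref{curve}) and as a graph over $\varphi\in[0,\frac\pi2]$. These descriptions cannot agree all the way, because in (\ref{curve}) the latitude returns to $0$ as $x\to0$. We include part iii so that the theorem is proved under either reading.

\section{Formulas for half-turns}

For $0<x<1$ consider the orthonormal basis
\[
e=(1,0,0),\qquad f=(0,-\sqrt x,\sqrt{1-x}),\qquad \tau=(0,\sqrt{1-x},\sqrt x).
\]
Given real numbers $\rho$ and $v$, let $\ell$ be the line with direction $\tau$ through the point
\begin{equation}\label{point}
p=\rho\,e+v\sqrt x\,f=\bigl(\rho,\,-xv,\,v\sqrt{x(1-x)}\bigr).
\end{equation}
This is the point of $\ell$ closest to the origin. Its norm $R$ satisfies $R^2=\rho^2+xv^2$.

\begin{proposition}
We have
\begin{align}
d(\ell,H_t\ell)^2&=\frac{4x\,(v\cos t+\rho\sin t)^2}{\cos^2t+x\sin^2t},\label{half}\\
d(\ell,Z\ell)^2&=\frac{12x\rho^2}{1+3x}.\label{third}
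\end{align}
\end{proposition}

\begin{proof}
A common perpendicular of $\ell$ and $L_t$, together with its image under $H_t$, forms a common perpendicular of $\ell$ and $H_t\ell$. Hence $d(\ell,H_t\ell)=2d(\ell,L_t)$. Project along $\tau$ to the plane with basis $e,f$. The line $\ell$ becomes the point $(\rho,v\sqrt x)$, and $L_t$ becomes the line spanned by $(\cos t,-\sqrt x\sin t)$. The distance between this point and this line is $d(\ell,L_t)$, which gives (\ref{half}).

Vertical translations commute with $Z$. They keep $\rho$ and change $v$ arbitrarily, because $(0,0,1)=\sqrt{1-x}\,f+\sqrt x\,\tau$. So in proving (\ref{third}) we may take $v=0$. Then $\ell$ meets $L_0$ at a right angle, and $H_0\ell=\ell$. As $Z=H_{\pi/3}H_0$, we get $Z\ell=H_{\pi/3}\ell$. Thus (\ref{third}) is (\ref{half}) with $v=0$ and $t=\pi/3$.
\end{proof}

\section{Solving $d^2\geq12x$}

By (\ref{half}), the difference $d(\ell,H_t\ell)^2-12x$ is a positive multiple of
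\begin{equation}\label{q}
q(t)=(v\cos t+\rho\sin t)^2-3(\cos^2t+x\sin^2t).
\end{equation}
We place one of the three symmetry axes where $q$ is largest.

\begin{proposition}\label{six}
Let $0<x<1$, $\rho=\sqrt{1+3x}$ and $v\geq2\sqrt{1+x}$. Let $2\beta\in(0,\pi)$ be the argument of $v^2-4+2i\rho v$. Define angles in $(-\frac\pi2,\frac\pi2)$ by
\begin{equation}\label{angles}
\sin\varphi=\frac{v\sqrt{x(1-x)}}{R},\quad
\tan\delta=\frac{\rho\sqrt{1-x}}{R\sqrt x},\quad
\varkappa=\beta+\arg(\rho+ixv)-\frac\pi2.
\end{equation}
Then $D\bigl(C_6(\varphi,\delta,\varkappa)\bigr)^2=12x/R^2$.
\end{proposition}

\begin{proof}
By (\ref{third}), $d(\ell,Z\ell)^2=12x$. Next,
\[
q(t)=(v^2-3)\cos^2t+\rho v\sin2t+\sin^2t=\mu+\nu\cos2(t-\beta),
\]
where $\mu=\frac12(v^2-2)>0$ and $\nu e^{2i\beta}=\frac12(v^2-4)+i\rho v$. We have
\begin{equation}\label{key}
4\mu^2-\nu^2=(v^2-2)^2-\tfrac14(v^2-4)^2-(1+3x)v^2=\tfrac34v^2(v^2-4-4x),
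\end{equation}
which is nonnegative. Therefore
\[
q(\beta)=\mu+\nu>0,\qquad q\left(\beta\pm\tfrac\pi3\right)=\mu-\tfrac\nu2\geq0.
\]
Now divide all lengths by $R$, and rotate about the vertical axis by $\frac{2\pi}3-\beta$. The axes $L_\beta$, $L_{\beta\pm\pi/3}$ become the three horizontal axes of $\mathbb D_3$, and $\ell$ becomes a line $A$ tangent to the unit sphere. By (\ref{four}), the six images of $A$ have $D^2=12x/R^2$.

It remains to read off the coordinates of $A$. By (\ref{point}), its latitude is the angle $\varphi$ of (\ref{angles}), and its longitude is $\frac{2\pi}3-\beta-\arg(\rho+ixv)=\frac\pi6-\varkappa$. The value of $\delta$ follows from (\ref{bearing}), since $\tau_3=\sqrt x$ and $(p\times\tau)_3=\rho\sqrt{1-x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{i, ii.} Take $v=2\sqrt{1+x}$, the value at which (\ref{key}) vanishes. Then
\[
R^2=(1+3x)+4x(1+x)=Q,
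\]
and the formulas for $\varphi$ and $\delta$ in (\ref{angles}) become those in (\ref{curve}). Also $v^2-4+2i\rho v=2(\rho+\frac i2v)^2$, so $\varkappa+\frac\pi2$ is the argument of
\[
\left(\rho+\tfrac i2v\right)(\rho+ixv)=(1+2x)\left(1-x+\tfrac i2\rho v\right).
\]
This gives the formula for $\varkappa$ in (\ref{curve}). Thus Proposition \ref{six} proves (\ref{value}) for $x<1$. For $x=1$ both sides of (\ref{value}) equal $1$.

Write (\ref{value}) as
\[
\frac{12}{D^2}=7+4x+\frac1x.
\]
The right side strictly decreases on $(0,\frac12]$, strictly increases on $[\frac12,1]$, and equals $11$ at $x=\frac12$. This proves the claims about $D$. In particular $D>1$ for $\frac12\leq x<1$, so $\Gamma$ unlocks $C_6$. In the product $\sin^2\varphi=\frac13(1-x^2)\cdot D^2$ both factors grow as $x$ goes from $1$ to $\frac12$, and the final value is $\frac3{11}$. By (\ref{radius}), the radius at $x=\frac12$ is
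\[
\frac{\sqrt3}{\sqrt{11}-\sqrt3}=\frac{3+\sqrt{33}}8.
\]

\textbf{iii.} For $0<x\leq\frac12$ take instead $v=\sqrt{3/2}\,/x$. Then $v^2\geq6\geq4(1+x)$, with equalities at $x=\frac12$. So Proposition \ref{six} gives a continuous arc which starts at $\Gamma(\frac12)$ and on which
\[
D^2=\frac{24}{6+2/x+3/x^2},\qquad \sin^2\varphi=\frac{3(1-x)}{3+2x+6x^2}.
\]
As $x$ decreases to $0$, the function $D$ strictly decreases to $0$ and $\varphi$ strictly increases to $\frac\pi2$. The angles $\delta$ and $\varkappa$ in (\ref{angles}) converge, since $xv$ is constant, $\rho\to1$, $xR^2\to\frac32$ and $\beta\to0$. In the limiting configuration three lines pass through the north pole, so $D=0$ there. Appending this arc to the arc of $\Gamma$ from $x=1$ to $x=\frac12$ gives $\gamma$.
\end{proof}

\section{Generalization to all $C_6(\varphi,\delta,\varkappa)$}

In \cite{OS} the passage from the three-parameter family to the curve is motivated by a general position argument. The sinusoid $q$ shows that nothing is lost in this passage: $\Gamma(x)$ is optimal among the configurations of the family whose lines have the same slope.

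\begin{proposition}
For arbitrary $\varphi,\delta,\varkappa$ put $x=\cos^2\varphi\cos^2\delta$. Then
\[
D\bigl(C_6(\varphi,\delta,\varkappa)\bigr)^2\leq\frac{12x}{1+7x+4x^2}\leq\frac{12}{11}.
\]
\end{proposition}

\begin{proof}
Only the first inequality needs proof. If $x=0$, the lines $A$ and $ZA$ lie in one horizontal plane and meet, so $D=0$. If $x=1$, the six lines are vertical and pass through the equator, so $D\leq1$. Assume now that $0<x<1$ and $D>0$.

Dilate the configuration by the factor $R=\sqrt{12x}/D$, so that its smallest squared distance is $12x$. By (\ref{bearing}), a rotation about the vertical axis takes the dilated line $A$ to a line $\ell$ as in Section 4, with $\rho^2+xv^2=R^2$. By (\ref{third}), $\rho^2\geq1+3x$. Hence $y=\sqrt{R^2-3x}$ is real and positive.

Write the function (\ref{q}) as $\mu+\nu\cos2(t-\beta)$ with $\nu\geq0$. It is nonnegative at three values of $t$ spaced by $\pi/3$. At one of them the cosine is at most $-\frac12$, so $2\mu\geq\nu$. As a quadratic form in $(\cos t,\sin t)$, the function $q$ has eigenvalues $\mu\pm\nu$. Its trace and determinant are
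\[
2\mu=v^2+\rho^2-3-3x,\qquad \mu^2-\nu^2=(v^2-3)(\rho^2-3x)-\rho^2v^2=-3y^2.
\]
So $2\mu\geq\nu$ gives $\mu\geq y$, and
\[
2xy\leq2x\mu=y^2-(1-x)\rho^2-3x^2\leq y^2-1-2x.
\]
Thus $2x(y+1)\leq y^2-1$, that is, $y\geq1+2x$. We conclude that
\[
\frac{12x}{D^2}=R^2\geq3x+(1+2x)^2=1+7x+4x^2,
\]
as required.
\end{proof}

\section{Conclusion}

The authors of \cite{OS} were surprised that their curve could be found in closed form. Identity (\ref{key}) accounts for this. The condition $4\mu^2=\nu^2$ is quadratic in $v^2$ but has no constant term, so it reduces to $v^2=4(1+x)$.

Setting $x=\frac12$ and dilating by $\sqrt2$, we also get a brief description of the record configuration. Take the line through $(\sqrt5,-\sqrt3,\sqrt3)$ with direction $(0,1,1)$. Apply to it the group generated by $Z$ and the half-turn about $\mathbb R(\sqrt5,\sqrt3,0)$. The six resulting lines touch the sphere of radius $\sqrt{11}$, and the smallest distance between them is $\sqrt{12}$.

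The conjecture of \cite{OS} that this configuration maximizes $D$ on all of $M^6$ remains open.

\end{document}
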